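\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{\mathcal D}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ep}{\epsilon}

\title{Simultaneous critical values for $t$-tests at every sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $m$ simultaneous one-sample $t$-tests, each based on $n$ observations. Normal and bootstrap calibrations for non-normal data require $n\to\infty$ and, in the far tail, restrict the growth of $m$. We remove both requirements when the errors share an unknown smooth shape with a finite third moment. Means and variances are arbitrary, and symmetry is not assumed. For every $n\ge6$ we construct critical values at which the $k$-familywise error rate ($k$-FWER), the false discovery rate (FDR) and the tail probability of the false discovery proportion (FDTP) exceed the nominal level by at most $O(m^{-1/4})$. Under mild further conditions, the $k$-FWER and the FDR converge to the nominal level as $m\to\infty$, whether $n$ is fixed or varies with $m$ in any way. The proportion of null hypotheses is estimated consistently under the same conditions. The main tool is an inequality showing that the logarithm of the tail of Student's statistic is Lipschitz in the error density, with a constant of order $n$ that does not depend on the threshold.
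\end{abstract}

\section{Introduction}

Screening experiments such as microarray studies measure a very large number $m$ of features on a small number $n$ of subjects, and commonly test each feature with Student's statistic. Let $m_0$ be the number of true null hypotheses, $R$ the number of rejections and $V$ the number of false rejections. With $\FDP=V/(R\vee1)$, three usual measures of error are
\[
k\text{-FWER}=P(V\ge k),\qquad \mathrm{FDR}=E(\FDP),\qquad \mathrm{FDTP}=P(\FDP\ge\alpha).
\]
The standard procedures that keep these below a level $\gamma$ \cite{BH,LR,GR} presuppose the null distribution of the statistic. For non-normal data this distribution is unknown, and it is needed at probabilities as small as $1/m$.

Cao and Kosorok \cite{CK} obtained data-driven critical values for all three criteria from a normal approximation. They assume independent errors with a finite fourth moment and a fixed positive proportion of alternatives, and they show that their critical values approach the oracle ones as $m,n\to\infty$. For the $k$-FWER they need $\log m=o(n^{1/3})$. Their estimate of the proportion of alternatives is consistent when the standardized effects tend to infinity. The reliance on large $n$ is visible in their simulations: with exponential errors, a nominal $10$-FWER of $0.05$ was realized as $1$ at $n=50$ and as $0.82$ at $n=300$.

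Other work has widened the range of $m$ while keeping $n\to\infty$. Fan, Hall and Yao \cite{FHY} reached $\log m=o(n^{1/2})$ with the bootstrap. Liu and Shao \cite{LS} showed that normal calibration breaks down when $\log m$ is of order $n^{1/3}$, and reached $o(n^{1/2})$ for the FDR under six moments. Recent Gaussian, Edgeworth and bootstrap approximations for the maximum of dependent $t$-statistics \cite{SZ,WGZ,Das} also keep $\log m$ below a fractional power of $n$. Closest in spirit to our approach, Jirak and Peer \cite{JP} pool moments across features to estimate Edgeworth corrections of any fixed order, for $m$ polynomial in $n$. For fixed $n$, the extreme tail of Student's statistic is known in terms of the error density \cite{Zh}, and one can exploit group invariance of the null law when it is available \cite{IR}. To our knowledge, no existing calibration is asymptotically exact for an unknown skewed error law at all ratios of $m$ to $n$.

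We study the model in which the errors of the different features have a common shape. Every feature, null or not, then carries information about that shape, so a large $m$ helps the calibration. The paper makes three contributions. (1) We give critical values that control all three error rates up to $O(m^{-1/4})$ for every $n\ge6$, whatever the alternatives. (2) We prove that they are asymptotically exact with no relation between $m$ and $n$. This includes fixed $n$, $\log m\asymp n$ and $\log m\gg n$. (3) We estimate $m_0/m$ consistently without requiring the standardized effects to diverge. The price, compared with the papers above, is the common shape and some smoothness of its density. We show that neither can simply be dropped.

Several ingredients are classical. That six observations can identify a law up to location and scale goes back to Prokhorov \cite{Pr}, and our identification lemma uses the argument of Kotlarski \cite{Ko}; see also \cite{EW}. Maximizing a tail probability over a confidence set is the device of Berger and Boos \cite{BB}, and our estimate of $m_0$ follows the one-sided inference of Donoho \cite{Do}. What is new is the control that is uniform in $n$. It rests on Theorem~\ref{th:lip} and Lemma~\ref{l:stab}.

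Section~2 contains the model, the critical values and the results. Section~3 discusses what remains open. The proofs are in the Appendix.

\section{One-sample $t$-test}

\subsection{Basic framework}

We observe
\begin{equation}\label{model}
X_{ij}=\mu_i+\sigma_i\ep_{ij},\qquad 1\le i\le m,\quad 1\le j\le n,
\end{equation}
and call $(X_{i1},\dots,X_{in})$ the $i$th row. The $\ep_{ij}$ are independent with a common unknown density $f$ of mean zero. The numbers $\mu_i$ and $\sigma_i>0$ are arbitrary and may depend on $m$. Random $(\mu_i,\sigma_i)$ independent of the errors, as in the hidden two-state model of \cite{CK}, are covered by conditioning. The $i$th null hypothesis is $\mu_i=0$.

Let $T_i$ be Student's statistic for row $i$. A critical value $t$ rejects the hypotheses with $|T_i|>t$. Write $G_g(t)$ for the null probability of this event when the error density is $g$, and put $G=G_f$. These functions are continuous and depend on $n$.

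Fix $B<\infty$ and $s\in\{1,4\}$. Let $\D_s$ be the convex class of densities $g$ with
\[
\int yg(y)\,dy=0,\qquad \int|y|^3g(y)\,dy\le B,\qquad \int(1+|y|)^j|g^{(j)}(y)|\,dy\le B\quad(1\le j\le s),
\]
where the highest derivative may be a measure. We assume $f\in\D_s$. After centering, and for $B$ large enough, $\D_4$ contains finite normal mixtures, the logistic, Gumbel and log-normal laws, and Student laws with more than three degrees of freedom. The class $\D_1$ also contains the exponential, Laplace and uniform laws.

In limit statements $f$ is fixed, $m\to\infty$, and $n=n_m\ge6$ is any sequence. We use two conditions.
\begin{itemize}
\item[(H)] Either $s=4$, or $s=1$ and $n$ stays bounded. Unless $n\to\infty$, the characteristic function of $f$ vanishes on no interval.
\item[(S)] $\displaystyle\lim_{\eta\downarrow0}\limsup_{m\to\infty}\frac1m\#\{i:0<\sqrt n|\mu_i|/\sigma_i<\eta\}=0$.
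\end{itemize}
All the laws just listed satisfy the condition on the characteristic function. Condition (S) says that the alternatives do not accumulate at the null. It holds if the alternatives are sparse, or if their standardized effects are bounded away from zero.

\subsection{Main results}

Independently of the data, draw a uniformly random set $I$ of $M=\lceil\sqrt m\rceil$ rows. In Section~\ref{sec:est} we compute from these rows a nonincreasing estimate $\hat G$ of $G$ and an integer estimate $\hat m_0\in[1,m]$ of $m_0$. Fix $\alpha,\gamma\in(0,1)$, assume $\kappa=m^{-1/4}<\alpha$, and put
\[
\hat t(u)=\inf\{t\ge0:\hat G(t)\le u\},\qquad \hat t(0)=\infty,\qquad R'(t)=\#\{i\notin I:|T_i|>t\}.
\]
For $1\le k\le\hat m_0$ let $u_k$ solve $P(\Bin(\hat m_0,u_k)\ge k)=\gamma$. Set $u_0=0$, and $u_k=1$ for $k>\hat m_0$. Put $k_r=\lceil(\alpha-\kappa)r\rceil$. The critical values are
\begin{align}
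\hat t^{\,k\text{-FWER}}&=\hat t(u_k),\label{t1}\\
\hat t^{\,\mathrm{fdr}}&=\hat t(\gamma\hat r/\hat m_0),&&\hat r=\max\{r\ge0:R'(\hat t(\gamma r/\hat m_0))\ge r\},\label{t2}\\
\hat t^{\,\mathrm{fdtp}}&=\hat t(u_{k_{\hat r}}),&&\hat r=\max\{r\ge0:R'(\hat t(u_{k_j}))\ge j\text{ for }1\le j\le r\}.\label{t3}
\end{align}
Rule (\ref{t2}) is the step-up rule of \cite{BH}, and (\ref{t3}) is the step-down rule of \cite{LR,GR}. Each critical value is applied to all $m$ rows, including those in $I$.

\begin{theorem}\label{th:valid}
Let $n\ge6$ and $f\in\D_s$. There is an absolute constant $C_0$ such that, for all $k$ and all $(\mu_i,\sigma_i)$, the $k$-FWER at (\ref{t1}), the FDR at (\ref{t2}) and the FDTP at (\ref{t3}) are each at most $\gamma+C_0m^{-1/4}$.
\end{theorem}

A very large critical value would also satisfy this bound. The next theorem, which is our main result, shows that ours are not conservative.

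\begin{theorem}\label{th:exact}
Let $m\to\infty$ and let $n=n_m\ge6$ be arbitrary. Assume $f\in\D_s$, (H) and (S), and write $\pi_0=\liminf m_0/m$.
\begin{enumerate}
\item[(i)] If $\pi_0>0$ and $k$ is fixed, the $k$-FWER at (\ref{t1}) tends to $\gamma$.
\item[(ii)] If $\pi_0>\gamma$, the FDR at (\ref{t2}) tends to $\gamma$.
\item[(iii)] If $\pi_0>\alpha$ and the number of rejections at (\ref{t3}) tends to infinity in probability, then $\FDP\to\alpha$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
Since the sequence $n_m$ is arbitrary, the convergence is uniform in $n$ when $s=4$. No alternatives need be present, so (i) and (ii) cover the global null and the sparse setting left open in \cite{CK}.
\end{remark}

\subsection{Estimating $G$ and $m_0$}\label{sec:est}

Let $L=\lfloor(n-1)/3\rfloor$. From a row $(X_1,\dots,X_n)$ form
\[
Y=\frac{X_{3L+1}-L^{-1}\sum_{j=2L+1}^{3L}X_j}{\prod_{j=1}^L|X_{2j}-X_{2j-1}|^{1/L}},\qquad
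W'=\frac{(X_2-X_1,\,X_3-X_1,\,X_4-X_1)}{|X_5-X_6|},\qquad
Z=\frac{\sum_{j=3}^nX_j}{\sqrt{n-2}\,|X_1-X_2|}.
\]
The law of $W=(Y,W')$ does not involve the mean or the scale of the row. Denote its distribution function under error density $g$ by $F^W_g$. The law of $Z$ depends on $g$ and on $\theta=\sqrt{n-2}\,\mu/\sigma$. Denote its distribution function by $F^Z_{g,\Pi}$ when $\theta$ has law $\Pi$.

Let $\hat F^W$ and $\hat F^Z$ be the empirical distribution functions from the rows in $I$. With $\Pi$ ranging over all laws on the line, define
\begin{equation}\label{conf}
\mathcal C=\bigl\{(g,\Pi):g\in\D_s,\ \|\hat F^W-F^W_g\|_\infty\le m^{-1/5},\ \|\hat F^Z-F^Z_{g,\Pi}\|_\infty\le m^{-1/5}\bigr\}
\end{equation}
and
\[
\hat G(t)=\sup_{\mathcal C}G_g(t),\qquad \hat m_0=1\vee\Bigl\lceil m\sup_{\mathcal C}\Pi(\{0\})\Bigr\rceil .
\]
If $\mathcal C$ is empty, take $\hat G=\sup_{g\in\D_s}G_g$ and $\hat m_0=m$. As suprema over Borel families, these estimates are universally measurable.

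\begin{theorem}\label{th:est}
Let $m\to\infty$, let $n=n_m\ge6$ be arbitrary, and assume $f\in\D_s$ and (H).
\begin{enumerate}
\item[(i)] $\sup\{|\hat G(t)/G(t)-1|:G(t)\ge m^{-2}\}\to0$ in probability.
\item[(ii)] If (S) holds, then $(\hat m_0-m_0)/m\to0$ in probability.
\end{enumerate}
\end{theorem}

The proof converts an absolute error in the density into a relative error in the tail by means of the following inequality. Write $\|h\|_*=\|h\|_1+\sup_y|yh(y)|$.

\begin{theorem}\label{th:lip}
There is a constant $C$, depending only on $B$, such that for all $n\ge2$ and $f,g\in\D_4$,
\[
\sup_{t\ge0}\Bigl|\log\frac{G_f(t)}{G_g(t)}\Bigr|\le Cn\|f-g\|_* .
\]
For $f,g\in\D_1$ the left side is at most $C_n\|f-g\|_1$, where $C_n$ depends only on $B$ and $n$.
\end{theorem}

\begin{remark}
By (\ref{jsw}) below, $\hat G(t)$ is equivalent to the two-sided normal tail for $t=o(n^{1/6})$, whatever the data. So in the range treated in \cite{CK}, replacing the normal tail by $\hat G$ loses nothing, even if the errors have no density or no common shape.
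\end{remark}

\subsection{The role of the assumptions}

\begin{proposition}
(i) If the error law has a nonzero atom of mass $p$ and $m_0p^n\to\infty$, then the $k$-FWER tends to one for every finite critical value, data-driven or not.

(ii) Suppose that the error density may vary within $\D_4$ from row to row, with $B$ large enough. For each fixed $n$ there are two models with i.i.d.\ rows that satisfy (S), have the same null density and give the same law to the data, but have different proportions of null hypotheses.
\end{proposition}

\begin{proof}
(i) With probability tending to one, at least $k$ null rows are constant and nonzero. These rows have $|T_i|=\infty$.

(ii) Draw $p$ at random for each row, and then draw its entries from $pN(1,1)+(1-p)N(-1,1)$. The row is null exactly when $p=1/2$, and its law depends only on the first $n$ moments of $p$. Put $p_j=\frac12+\frac{j}{2(n+1)}$ for $0\le j\le n+1$. The weights $2^{-n}\binom{n+1}{j}$ on the even $j$ and on the odd $j$ define two laws for $p$. Their first $n$ moments agree, because an $(n+1)$th difference annihilates polynomials of degree $n$. Average each law with the point mass at $1/2$. The null proportions are then $\frac12+2^{-n-1}$ and $\frac12$, and every nonzero mean is at least $1/(n+1)$.
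\end{proof}

Thus, without a density, valid critical values may not exist once $\log m$ is of order $n$. Without a common shape, the oracle critical values are not identifiable at fixed $n$.

\section{Concluding remarks and discussion}

For errors with a common smooth shape, the calibration of simultaneous $t$-tests requires only that the number of tests be large. The phase transitions found for the normal and bootstrap calibrations are therefore limits of those methods in this model.

Several questions remain open. First, we do not know whether $n\ge6$ can be lowered, or whether one derivative suffices for unbounded $n$. Second, for bounded $n$ our proof of exactness uses compactness and gives no rate. Third, the estimates require a bound $B$ and an optimization over (\ref{conf}), for which we offer no efficient algorithm. Finally, we have not treated dependent errors or the two-sample statistic.

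\appendix
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\section*{Appendix: Proofs of main results}

The positive constants $c,C$ may change from line to line and depend only on $B$, unless other dependence is indicated. Let $\ep,\ep_1,\ep_2,\dots$ be independent with density $f$, and put $D=|\ep_1-\ep_2|$.

If $f\in\D_1$, then $f\le B$ and $|y|f(y)\le B+1$. It follows that $c\le E\ep^2\le C$, that $P(c\le|\ep|\le1/c)\ge1/2$, and that $E|\log D|^3\le C$. For any function $h$, any $a\ne0$ and any $\rho\le1/2$,
\begin{equation}\label{window}
\int_{|y/a-1|\le\rho}|h(y)|\,dy\le4\rho\sup_y|yh(y)|.
\end{equation}

Put $\partial_1h=h'$ and $\partial_2h=(yh)'$. On each half-line, passing from $h(y)$ to $|y|h(y)$ as a function of $w=\log|y|$ preserves the $L^1$ norm and turns $\partial_2$ into $d/dw$. Hence the Landau--Kolmogorov inequality in $L^1$ \cite{St} holds for both operators:
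\begin{equation}\label{LK}
\|\partial^jh\|_1\le C\|h\|_1^{1-j/l}\|\partial^lh\|_1^{j/l},\qquad 0<j<l\le4 .
\end{equation}
If $f\in\D_4$, then $\|\partial^jf\|_1\le C$ for $j\le4$. In particular, $|y|f(y)$ is a $C$-Lipschitz function of $\log|y|$ on each half-line.

\subsection{Preliminary lemmas}

Let $S_n=\sum_{j\le n}\ep_j$, $Q_n^2=\sum_{j\le n}\ep_j^2$ and $U_n=S_n/Q_n$. Then
\[
\Delta_n:=\min_b\sum_{j\le n}(1-b\ep_j)^2=n-U_n^2,
\]
and the minimum is attained at $b=S_n/Q_n^2$. Under the null, $T^2=(n-1)U_n^2/(n-U_n^2)$. So each event $\{|T|>t\}$ has the form
\[
A=\{|U_n|>x\}=\{\Delta_n<n\delta^2\},\qquad x^2=n(1-\delta^2),\quad 0<\delta\le1,
\]
where $x$ and $\delta$ depend only on $t$ and $n$. We shall use Theorem~2.3 of Jing, Shao and Wang \cite{JSW}, which gives, uniformly over $f\in\D_1$,
\begin{equation}\label{jsw}
\Bigl|\frac{P(A)}{2(1-\Phi(x))}-1\Bigr|\le\frac{C(1+x)^3}{\sqrt n},\qquad0\le x\le cn^{1/6}.
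\end{equation}

The first lemma collects four crude bounds. The truncation in part (ii) is a standard device for self-normalized sums; see \cite{JSW}.

\begin{lemma}\label{l:crude}
Let $f\in\D_1$.
\begin{enumerate}
\item[(i)] $P(A)\ge c^n\delta^{n-1}$.
\item[(ii)] For each $K$ there is $C_K$ with $P(|U_n|>x,\ Q_n^2>C_Kn)\le3e^{-Kx^2}$ for all $n$ and $x>0$.
\item[(iii)] There is $C_1$ such that, for each $K$ and either sign, $P(\pm S_J\ge K\sqrt J,\ Q_J^2\le C_1J)\ge c_K>0$ for all $J\ge J_K$.
\item[(iv)] There is $K_0$ with $P(A)\ge e^{-K_0x^2}$ for $1\le x\le c\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Split $\{c\le|y|\le1/c\}$ into $N\le C/\delta$ intervals, each contained in a set $\{|y/a-1|\le\delta/2\}$. If all $n$ points fall in one interval, then $A$ occurs. By Jensen's inequality this has probability at least $2^{-n}N^{1-n}$.

(ii) Let $\tau=\lambda\sqrt n/x$, and let $N$ count the $j$ with $|\ep_j|>\tau$. Since $EN\le Cx^2/\lambda^2$, the Chernoff bound gives $P(N>x^2/4)\le e^{-Kx^2}$ for a large constant $\lambda$. If $N\le x^2/4$, these terms contribute at most $xQ_n/2$ to $|S_n|$. On the event in (ii), the sum of the other terms then exceeds $x\sqrt{C_Kn}/2$ in modulus. That sum has mean of modulus at most $Cx\sqrt n/\lambda$ and variance at most $Cn$, and its summands are bounded by $\tau$. Bernstein's inequality bounds the probability by $2e^{-Kx^2}$ when $C_K$ is large.

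(iii) This follows from the Berry--Esseen theorem and the weak law for $Q_J^2/J$, both of which hold uniformly over $\D_1$.

(iv) Split the sample into $N=\lceil x^2\rceil$ blocks of length at least $n/(2N)$. If every block satisfies the event in (iii) with the plus sign and $K=2\sqrt{C_1}$, then $U_n\ge\sqrt{2N}>x$. This has probability at least $c_K^{N}$.
\end{proof}

The next lemma bounds the influence of one observation on $A$, at every threshold.

\begin{lemma}\label{l:one}
For any function $h$ put $\mathcal I(h)=\int|h(y)|\,P(A\mid\ep_n=y)\,dy$, and let $n\ge2$. If $f\in\D_1$, then $\mathcal I(h)\le C_n\|h\|_1P(A)$. If $f\in\D_4$, then $\mathcal I(h)\le C\|h\|_*P(A)$.
\end{lemma}

\begin{proof}
If $\sqrt n\delta\ge1/8$, the first claim is immediate from Lemma~\ref{l:crude}(i). Otherwise $A$ forces $|\ep_j/\ep_n-1|\le3\sqrt n\delta$ for all $j$. Then (\ref{window}) gives $P(A\mid\ep_n=y)\le(C\sqrt n\delta)^{n-1}$, and Lemma~\ref{l:crude}(i) applies again.

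For the second claim we may therefore assume that $n$ exceeds a large constant. There are three cases, separated by small constants $\delta_0$ and $\beta$ that are chosen in the first two.

\medskip\noindent\emph{Case 1: $\delta<\delta_0$.} Condition on the first $n-1$ observations. Put $\omega=n\delta^2-\Delta_{n-1}$. The event $A$ is impossible unless $\omega>0$, and then $U_{n-1}^2\ge1$. Put $a=Q_{n-1}^2/S_{n-1}$ and $z=\ep_n/a$. Minimizing a quadratic gives
\[
\Delta_n=\Delta_{n-1}+\frac{(1-z)^2}{1+z^2/U_{n-1}^2}.
\]
Thus $|1-z|<\sqrt\omega$ implies $A$. Conversely, if $\omega\le1/25$, then $A$ implies $|1-z|\le2\sqrt\omega$. By (\ref{window}),
\begin{equation}\label{slack}
\mathcal I(h)\le C\|h\|_*\,E[\min(1,\sqrt\omega);\ \omega>0].
\end{equation}

Let $\eta>0$ be a small constant. If $|a|f(a)\ge\eta$, the Lipschitz property of $|y|f(y)$ shows that $|1-z|<\sqrt\omega$ has conditional probability at least $c_\eta\min(1,\sqrt\omega)$. This part of the expectation in (\ref{slack}) is therefore at most $P(A)/c_\eta$.

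Suppose instead that $\omega>0$ and $|a|f(a)<\eta$. Let $\ep_l$ be the closest to $a$ of the first $n-1$ points. Then $|1-\ep_l/a|\le2\delta\le1/2$. Consequently $|\ep_l|f(\ep_l)\le\eta+C\delta$, and
\[
\sum_{j<n}(1-\ep_j/\ep_l)^2\le16\sum_{j<n}(1-\ep_j/a)^2\le16n\delta^2 .
\]
For any $v\neq0$ with $|v|f(v)\le\eta+C\delta$, splitting the integral at $|1-y/v|=1/2$ and using the Lipschitz property gives
\[
\int e^{-(1-y/v)^2/\delta^2}f(y)\,dy\le C\delta(\eta+\delta)+e^{-1/(4\delta^2)}\le C\delta(\eta+\delta_0).
\]
Take a union bound over $l$, condition on $\ep_l$, and apply the exponential Markov inequality. As $\omega\le n\delta^2$, the remaining part of the expectation in (\ref{slack}) is at most
\[
\sqrt n\,\delta\cdot ne^{16n}\{C\delta(\eta+\delta_0)\}^{n-2}.
\]
For small $\eta$ and $\delta_0$ this is at most $c^n\delta^{n-1}\le P(A)$. This settles Case 1.

\medskip
Since $\Delta_n\ge\Delta_{n-1}$, we always have $\mathcal I(h)\le\|h\|_1P(A')$, where
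\[
A'=\{\Delta_{n-1}<n\delta^2\}=\{U_{n-1}^2>x^2-1\}.
\]
In the other two cases we prove $P(A')\le CP(A)$. To do so we delete $J$ observations and then add $J+1$ new ones.

\medskip\noindent\emph{Case 2: $x\le\beta\sqrt n$.} By Lemma~\ref{l:crude}(iv) we may assume $x\ge x_0$ for a large constant $x_0$. Let $J=\lceil n/x^2\rceil$ and $N=n-1-J$, so that $J/(n-1)\le3/x^2$.

Given the unordered first $n-1$ observations, $S_N$ has mean $S_{n-1}\{1-J/(n-1)\}$ and variance at most $3Q_{n-1}^2/x^2$. Also $Q_N\le Q_{n-1}$. On $A'$, Chebyshev's inequality therefore shows that, with conditional probability at least $3/4$,
\[
|U_N|\ge(x-1/x)(1-3/x^2)-2\sqrt3/x\ge x-8/x .
\]
By Hoeffding's inequality, $P(Q_N^2<cn)\le e^{-cn}$, which is at most $e^{-K_0x^2}$ for small $\beta$. Together with Lemma~\ref{l:crude}(ii) and (iv), this gives
\[
\tfrac34P(A')\le P(E)+4P(A),\qquad E=\{|U_N|\ge x-8/x,\ cn\le Q_N^2\le Cn\}.
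\]
On $E$, suppose that the last $J+1$ observations satisfy the event of Lemma~\ref{l:crude}(iii), with the sign of $S_N$. Then
\[
|U_n|\ge(x-8/x+cK/x)(1-C/x^2)>x,
\]
provided that $x_0$ and $K$ are large constants. Choose $\beta$ so small that $J\ge J_K$. Then $P(A)\ge c_KP(E)$, which settles Case 2.

\medskip\noindent\emph{Case 3: $x>\beta\sqrt n$ and $\delta\ge\delta_0$.} Here $P(A)\ge e^{-K_1n}$ for a constant $K_1$, by Lemma~\ref{l:crude}(i). Let $b=U_{n-1}/Q_{n-1}$ be the minimizer in $\Delta_{n-1}$. By Lemma~\ref{l:crude}(ii), there is a constant $b_0>0$ such that $|b|\ge b_0$ on $A'$, outside an event of probability $3e^{-K_1n}$.

For a small constant $\eta$ and $v\ne0$, let $\rho(v)$ be the least number with $P(|1-v\ep|\le\rho(v))=\eta$. If $|b|\ge b_0$, the interval $\{y:|1-by|\le\rho(b)+\eta\}$ has $f$-mass at most $p=\eta(1+2B/b_0)$. The probability that some interval of mass at most $p$ contains half of the first $n-1$ points is at most $n2^np^{(n-3)/2}$. This is below $e^{-K_1n}$ if $\eta$ is small.

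Let $E'$ be $A'$ with these two exceptional events removed. On $E'$, more than half of the points satisfy $|1-b\ep_j|>\rho(b)+\eta$. In particular $\rho(b)\le2$, because $\Delta_{n-1}<n$. With $J=\lceil1/\eta\rceil$ it follows that $J(\rho(b)+\eta)^2\ge(J+1)\rho(b)^2$.

The event $E'$ is symmetric in the $n-1$ points. Given their unordered values, the last $J$ of them all belong to this majority with probability at least $3^{-J}$. When they do, the event
\[
E=\Bigl\{\sum_{j\le n-1-J}(1-v\ep_j)^2+(J+1)\rho(v)^2<n\delta^2\ \text{ for some }v\ne0\Bigr\}
\]
occurs, with $v=b$. Hence $P(E)\ge3^{-J}P(E')$. The event $E$ depends only on the first $n-1-J$ points, and on it $A$ has conditional probability at least $\eta^{J+1}$. Therefore
\[
P(A')\le4e^{-K_1n}+3^J\eta^{-J-1}P(A)\le CP(A).\qedhere
\]
\end{proof}

Call a density \emph{normalized} if $E\log D=0$. The next lemma recovers a normalized density from the law of $Y$ with an error much smaller than $1/n$, although the mean and scale of a single row can be estimated only to order $n^{-1/2}$.

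\begin{lemma}\label{l:stab}
Let $f,g\in\D_4$ be normalized, and suppose that the distribution functions of $Y$ under $f$ and $g$ differ by at most $\eta\le1$. Then
\[
\|f-g\|_1\le C(\eta^{1/3}+n^{-3/2}),\qquad \|f-g\|_*\le C(\eta^{1/4}+n^{-9/8}).
\]
\end{lemma}

\begin{proof}
Translations $h\mapsto h(\cdot+a)$ and dilations $h\mapsto e^ah(e^a\cdot)$ are groups of isometries of $L^1$, with generators $\partial_1$ and $\partial_2$. Let $\mathsf T_f$ be the average of the translations over $a=\ep/L$, and $\mathsf D_f$ the average of the dilations over $a=(\log D)/L$, both under $f$. Put $v_f=\mathsf T_f^Lf$. Then $Y$ has density $y_f=\mathsf D_f^Lv_f$. Define the same objects for $g$.

Let $d=\|f-g\|_1$. In either group, the first-order Taylor remainder has norm at most $a^2\|\partial^2h\|_1/2$. The linear terms average to zero, because $E\ep=E\log D=0$ under both densities. H\"older's inequality and the third moment bounds give
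\[
\int y^2|f-g|\le Cd^{1/3},\qquad \iint\log^2|y-y'|\,|f(y)f(y')-g(y)g(y')|\,dy\,dy'\le Cd^{1/3}.
\]
Operators from the same group are commuting contractions, so telescoping yields
\begin{equation}\label{ops}
\|\mathsf T_f^Lh-h\|_1\le\frac CL\|\partial_1^2h\|_1,\qquad
\|(\mathsf T_f^L-\mathsf T_g^L)h\|_1\le\frac CLd^{1/3}\|\partial_1^2h\|_1 .
\end{equation}
The same bounds hold with $\mathsf D$ and $\partial_2$ in place of $\mathsf T$ and $\partial_1$.

We have $\int|y|^j|f^{(j)}(y+a)|\,dy\le B(1+|a|)^j$, and the mean of $L$ errors has third absolute moment at most $B$. Hence $\|\partial_2^jv_f\|_1\le C$ for $j\le3$, and likewise for $v_g$. Now use the identities
\begin{align*}
v_f-v_g&=(y_f-y_g)+(\mathrm{Id}-\mathsf D_f^L)(v_f-v_g)-(\mathsf D_f^L-\mathsf D_g^L)v_g,\\
f-g&=(v_f-v_g)+(\mathrm{Id}-\mathsf T_f^L)(f-g)-(\mathsf T_f^L-\mathsf T_g^L)g .
\end{align*}
Put $\bar d=\max(d,\|v_f-v_g\|_1)$. By (\ref{ops}), and (\ref{LK}) with $j=2$ and $l=3$,
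\[
\bar d\le\|y_f-y_g\|_1+CL^{-1}\bar d^{1/3}.
\]
Hence $d\le2\|y_f-y_g\|_1+CL^{-3/2}$.

It remains to bound $\|y_f-y_g\|_1$. In the variable $w=\log|y|$, both densities have total variation at most $C$ on each half-line, because $\partial_2$ commutes with dilations. Also $E|\log|Y||\le C$, so the region $|w|>\eta^{-1/3}$ has mass at most $C\eta^{1/3}$. Cover the rest by $O(\eta^{-2/3})$ intervals of length $\eta^{1/3}$. On each interval, the integral of the absolute difference is at most $2\eta$ plus $\eta^{1/3}$ times the variation of the difference there. Summing gives $\|y_f-y_g\|_1\le C\eta^{1/3}$, which proves the first bound.

The second bound follows from $\sup_y|y(f-g)(y)|\le\|\partial_2(f-g)\|_1\le Cd^{3/4}$, by (\ref{LK}) with $j=1$ and $l=4$.
\end{proof}

\begin{lemma}\label{l:id}
Let $f\in\D_1$.
\begin{enumerate}
\item[(i)] If $\xi,\xi'$ take values in $[-\infty,\infty]$ and are independent of $D$, and $\xi/D$ and $\xi'/D$ have the same law, then so do $\xi$ and $\xi'$.
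\item[(ii)] Let $f,g\in\D_1$ be normalized and give the same law to $W'$. If the characteristic function of $f$ vanishes on no interval, then $g=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\psi_f(u)=ED^{iu}$ is analytic for $|\operatorname{Im}u|<1$, so its real zeros are isolated. The masses at $0$ and $\pm\infty$ agree. The products $\psi_f(-u)E[|\xi|^{iu};\,0<\pm\xi<\infty]$ also agree with those for $\xi'$. Cancel $\psi_f(-u)$ and use uniqueness of Fourier transforms.

(ii) The law of $W'$ determines that of $(|\ep_2-\ep_1|,|\ep_4-\ep_3|)/|\ep_5-\ep_6|$, and hence determines $\psi(u)\psi(v)\psi(-u-v)$. Near zero the ratio $\psi_g/\psi_f$ is therefore continuous and multiplicative, so it is an exponential. The normalization makes it equal to one. By analyticity, $D$ has the same law under $f$ and $g$.

By (i), every linear combination of $\ep_2-\ep_1$ and $\ep_3-\ep_1$ has the same law under $f$ and $g$. The characteristic functions thus satisfy
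\[
\varphi_f(u)\varphi_f(v)\varphi_f(-u-v)=\varphi_g(u)\varphi_g(v)\varphi_g(-u-v).
\]
As before, and because both means are zero, $\varphi_f=\varphi_g\ne0$ on some interval $[-v_0,v_0]$. The identity then shows that if $\varphi_f(u)=\varphi_g(u)\ne0$, the two functions agree on $[u-v_0,u+v_0]$. Since $\{\varphi_f\neq0\}$ is dense, they agree everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{th:valid}}

Let $\Pi_m$ be the empirical law of $\theta_i=\sqrt{n-2}\,\mu_i/\sigma_i$, $1\le i\le m$, so that $\Pi_m(\{0\})=m_0/m$. Put $\Omega_1=\{(f,\Pi_m)\in\mathcal C\}$.

The marginals of $F^W_f$ and the function $F^Z_{f,\Pi_m}$ are continuous. By monotonicity, both suprema in (\ref{conf}) are controlled to within $m^{-1/5}/2$ by grids of $O(m^{4/5})$ points. At each grid point apply Hoeffding's inequality \cite{Ho}. For $Z$ apply it twice, once to the $m$ independent rows and once to the sampling of $I$ without replacement. With absolute constants, this gives
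\[
P(\Omega_1^c)\le Cm^{4/5}\exp(-cm^{1/10})\le C\kappa .
\]
On $\Omega_1$ we have
\begin{equation}\label{cons}
\hat m_0\ge m_0,\qquad G(\hat t(u))\le u\quad\text{for all }u\ge0 .
\end{equation}

Order the rows by decreasing $|T_i|$. Given the data, the proportion of members of $I$ among the first $r$ rows is a reverse martingale in $r$ with mean $M/m$. Let $\Omega_2$ be the event that this proportion never exceeds $\kappa$. Doob's inequality gives $P(\Omega_2^c)\le M/(m\kappa)\le2\kappa$. Let $V'$ and $\FDP'$ be computed from the rows outside $I$. On $\Omega_2$,
\begin{equation}\label{fdp}
|\FDP-\FDP'|\le\kappa\quad\text{at every critical value.}
\end{equation}
Let $\mathcal G$ be the $\sigma$-field generated by $I$ and the rows in $I$. It contains $\Omega_1$ and determines $\hat G$ and $\hat m_0$. Given $\mathcal G$, the other rows are independent and have their original laws.

\emph{$k$-FWER.} Assume $k\le m_0$, as otherwise there is nothing to prove. Let $u^*$ solve $P(\Bin(m_0,u^*)\ge k)=\gamma$. On $\Omega_1$, (\ref{cons}) gives $u_k\le u^*$, so every rejected null row has $G(|T_i|)\le u^*$. The null values $G(|T_i|)$ are independent and uniform. Hence $P(V\ge k)\le\gamma+P(\Omega_1^c)$.

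\emph{FDR.} We use the usual leave-one-out argument. Rule (\ref{t2}) rejects exactly $\hat r$ rows outside $I$. For a null row $i\notin I$, let $\hat r_i\ge1$ be the value of $\hat r$ when row $i$ is always counted in $R'$. Row $i$ is rejected if and only if $|T_i|>\hat t(\gamma\hat r_i/\hat m_0)$, and in that case $\hat r=\hat r_i$. Since $\hat r_i$ does not depend on row $i$,
\begin{equation}\label{loo}
E(\FDP'\mid\mathcal G)=\sum_{i\notin I:\,\mu_i=0}E\Bigl[\frac{G(\hat t(\gamma\hat r_i/\hat m_0))}{\hat r_i}\Bigm|\mathcal G\Bigr].
\end{equation}
On $\Omega_1$ this is at most $\gamma$, by (\ref{cons}). Now apply (\ref{fdp}).

\emph{FDTP.} We follow the argument of \cite{LR}. Rule (\ref{t3}) also rejects exactly $\hat r$ rows outside $I$. Let $R_1'(t)$ count the non-null rows in $R'(t)$, and let $r^*$ be the least $r\ge1$ with $r-R_1'(\hat t(u_{k_r}))\ge k_r$. It is determined by $\mathcal G$ and the non-null rows.

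On $\Omega_2$, the event $\FDP\ge\alpha$ implies $\hat r\ge1$ and $V'\ge k_{\hat r}$, and hence $r^*\le\hat r$. Step $r^*$ was therefore passed. So at least $k_{r^*}$ null rows outside $I$ have $|T_i|>\hat t(u_{k_{r^*}})$. On $\Omega_1$, given $\mathcal G$ and the non-null rows, this has probability at most $\gamma$, by (\ref{cons}) and the definition of $u_k$. Thus $\mathrm{FDTP}\le\gamma+P(\Omega_1^c)+P(\Omega_2^c)$. \qed

\subsection{Proof of Theorem \ref{th:exact}}

By Theorem~\ref{th:est}, (\ref{cons}) and the continuity of $G$,
\begin{equation}\label{sharp}
\frac{\hat m_0}{m_0}\to1,\qquad \sup_{\gamma/m\le u\le1}\Bigl|\frac{G(\hat t(u))}{u}-1\Bigr|\to0
\end{equation}
in probability. Both quantities are $\mathcal G$-measurable. Note that $u_k\ge u_1\ge\gamma/m$ for $k\ge1$.

(i) Let $\lambda$ be the mean of a Poisson variable that is at least $k$ with probability $\gamma$. By (\ref{sharp}), $m_0G(\hat t(u_k))\to\lambda$ in probability. For each small $\eta>0$, with probability tending to one, $V$ therefore lies between the numbers of null rows with $G(|T_i|)\le(\lambda\pm\eta)/m_0$. These counts are asymptotically Poisson with means $\lambda\pm\eta$. Let $\eta\downarrow0$.

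(ii) On $\Omega_1$ and for large $m$, the numbers $\gamma\hat r_i/\hat m_0$ lie in $[\gamma/m,1]$. The sum in (\ref{loo}) has between $m_0-M$ and $m_0$ terms. By (\ref{sharp}) it tends to $\gamma$ in probability. Bounded convergence and (\ref{fdp}) give the claim.

(iii) On $\Omega_2$ we have $(1-\kappa)R\le\hat r\le R$, so $k_{\hat r}\to\infty$ in probability. Also $k_{\hat r}\le\hat m_0$ with probability tending to one. Chebyshev's inequality shows that $\hat m_0u_k/k\to1$ as $k\to\infty$, uniformly in $\hat m_0\ge k$. By (\ref{sharp}), $m_0G(\hat t^{\,\mathrm{fdtp}})/R\to\alpha$ in probability.

Let $V(t)$ be the number of null rows with $|T_i|>t$. Then $V(t)/(m_0G(t))$ is a martingale in $t$ with mean one, and Doob's inequality gives
\[
E\sup_{t:\,m_0G(t)\ge a}\Bigl|\frac{V(t)}{m_0G(t)}-1\Bigr|^2\le\frac4a .
\]
Letting $a\to\infty$ shows that $V/R\to\alpha$ in probability. \qed

\subsection{Proof of Theorem \ref{th:est}}

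Rescaling $g$ and $\Pi$ together changes none of $F^W_g$, $F^Z_{g,\Pi}$, $G_g$ and $\Pi(\{0\})$. Since $|E\log D|\le C$, we may enlarge $B$ and take all densities to be normalized. On $\Omega_1$, every $(g,\Pi')\in\mathcal C$ satisfies
\begin{equation}\label{close}
\|F^W_g-F^W_f\|_\infty\le2m^{-1/5},\qquad \|F^Z_{g,\Pi'}-F^Z_{f,\Pi_m}\|_\infty\le2m^{-1/5}.
\end{equation}
It therefore suffices to study an arbitrary deterministic sequence $(g_m,\Pi_m')$ satisfying (\ref{close}). Passing to a subsequence, we may assume that $n$ is constant or tends to infinity.

In both cases $g_m\to f$ in $L^1$. If $n\to\infty$, this follows from Lemma~\ref{l:stab}. If $n$ is constant, note that $\D_1$ is compact in $L^1$, by Helly's theorem and tightness. Any limit point of $g_m$ is normalized and gives $W'$ the same law as $f$ does. By Lemma~\ref{l:id}(ii) it equals $f$.

(i) If $n$ is constant, the second part of Theorem~\ref{th:lip} shows that $G_{g_m}/G\to1$ uniformly in $t$. If $n\to\infty$ and $n\le m^{1/30}$, Theorem~\ref{th:lip} and Lemma~\ref{l:stab} give
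\[
\sup_t|\log(G_{g_m}(t)/G(t))|\le C(nm^{-1/20}+n^{-1/8})\to0 .
\]
If $n>m^{1/30}$, then (\ref{jsw}) shows first that $G(t)\ge m^{-2}$ forces $x\le3\sqrt{\log m}$, and then that $G_{g_m}/G\to1$ uniformly on this range.

(ii) On $\Omega_1$ we have $\hat m_0\ge m_0$, so only an upper bound is needed. Along a further subsequence, $m_0/m$ converges, and $\Pi_m\to\Pi$ and $\Pi_m'\to\Pi'$ weakly on $[-\infty,\infty]$.

The variable $(n-2)^{-1/2}\sum_{j=3}^n\ep_j$ has the same limit law under $g_m$ as under $f$. When $n\to\infty$, this holds by the Berry--Esseen theorem and the convergence of the variances. Let $\zeta$ have this limit law. Its characteristic function vanishes on no interval.

Take $\theta\sim\Pi$ and $\theta'\sim\Pi'$, with $\zeta,\theta,\theta',D$ independent. By (\ref{close}), $(\zeta+\theta)/D$ and $(\zeta+\theta')/D$ have the same law. By Lemma~\ref{l:id}(i), so do $\zeta+\theta$ and $\zeta+\theta'$. Taking Fourier transforms of the finite parts gives $\Pi=\Pi'$ on $\mathbb R$. The portmanteau theorem now yields, for every $\eta>0$,
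\[
\limsup\Pi_m'(\{0\})\le\Pi(\{0\})\le\liminf\Pi_m((-\eta,\eta)).
\]
By (S), the right side tends to $\lim m_0/m$ as $\eta\downarrow0$. \qed

\subsection{Proof of Theorem \ref{th:lip}}

For $0\le\lambda\le1$ the density $f_\lambda=(1-\lambda)f+\lambda g$ belongs to the same class as $f$ and $g$. The event $A$ is symmetric in the observations, so
\[
\frac{d}{d\lambda}G_{f_\lambda}(t)=n\int(g-f)(y)\,P_{f_\lambda}(A\mid\ep_n=y)\,dy .
\]
By Lemma~\ref{l:one}, the modulus of this derivative is at most $Cn\|f-g\|_*G_{f_\lambda}(t)$ in $\D_4$, and at most $C_n\|f-g\|_1G_{f_\lambda}(t)$ in $\D_1$. Divide by $G_{f_\lambda}(t)>0$ and integrate over $\lambda$. \qed

\end{document}
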